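\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Variational entropy for cluster methods in three-dimensional non-Bravais lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster entropies are turned into rigorous bounds for three-dimensional crystals with mirror planes. For arbitrary cluster probabilities we construct a state that reproduces them and whose entropy is at least Kikuchi's cube expression minus a conditional mutual information. The coefficient of this correction cannot be reduced. Under mirror symmetry the usual approximations of the product construction are necessary and sufficient for its self-consistency; without this symmetry self-consistency is undecidable. On the tetrahedral sites of the body-centered-cubic crystal the square approximation is proved to bound the free energy for reflection-positive interactions, and its cases of exactness are determined. A sharp corrected formula is given for the interstitial sites of the face-centered-cubic crystal.
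\end{abstract}
\maketitle

\section{INTRODUCTION}

The cluster-variation method (CVM) of Kikuchi \cite{kiku} extends the approximations of Bethe \cite{bethe} and of Kramers and Wannier \cite{kw} by expressing the entropy through the probabilities of small clusters. Szab\'o \cite{szabo} derived such expressions from a product of cluster probabilities, and obtained new ones for the interstitial sites of body-centered-cubic (BCC) and face-centered-cubic (FCC) crystals. Above one dimension his product is self-consistent only after certain marginals are assumed to factorize. For general cluster probabilities it describes no state, and neither the size nor the sign of the error is known.

Several authors have obtained rigorous statements. In two dimensions the Kramers--Wannier approximation and its extensions are variational \cite{kw,baxter}, and Schlijper proved that a hierarchy of strips converges from above to the free energy \cite{schl85}. Conditional entropies give bounds on the opposite side in any dimension \cite{schl83,ph}. Schlijper and Smit noted that CVM entropies are proven lower bounds in some cases and are only believed to be so in others \cite{ss}. Wang and Navascu\'es showed that mirror-symmetric probabilities on thin clusters always extend to the lattice \cite{wn}. Exactly self-consistent planar products were found by Pickard \cite{pickard} and characterized by Champagnat {\it et al.} \cite{cig}. Kim obtained variational bounds by imposing related conditional independences as constraints \cite{kim}.

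Less is known in three dimensions, where the CVM carries no general variational guarantee \cite{peli,voty}. The Kramers--Wannier construction of Okunishi and Nishino is variational, but it requires the numerical solution of two planar models \cite{on}. The Bethe approximation is a bound for attractive binary and certain Potts models \cite{ruozzi}, and for homogeneous models on highly symmetric graphs \cite{crs}.

In the present work we give a three-dimensional variational entropy in closed form, Eq.~(\ref{main}). It holds for arbitrary cluster probabilities, any number of species and any lattice basis, provided that the crystal has three perpendicular families of mirror planes. The correction to Kikuchi's formula is exactly the information lost in one of Szab\'o's factorizations, and it is optimal. We also determine when the product itself is self-consistent, and what can be proved about his BCC and FCC formulae.

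The next two sections recall the known bounds in one and two dimensions in the form needed later. They are combined in Sec.~\ref{sec:3d}. Self-consistency is treated in Sec.~\ref{sec:sc}, and the two interstitial lattices in Secs.~\ref{sec:bcc} and \ref{sec:fcc}. Section \ref{sec:conc} contains the conclusions.

\section{One-dimensional lattice}

Each site variable takes finitely many values. For a set of sites $R$ we write $p(R)$ for the probability of its configuration and $S(R)$ for its entropy, with $k_B=1$. The empty set has $p=1$ and $S=0$.

Let a cluster $R$ have two disjoint ends $B_0$ and $B_1$, and let $p(R)$ be arbitrary. Place an even number $n$ of copies $R_1,\ldots,R_n$ in a row, each the mirror image of its predecessor. Neighbors then share alternately a copy of $B_1$ and of $B_0$. We say that a distribution {\it matches} $p$ if its marginal on every copy is $p$, transported by the reflections.

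The product
\begin{equation}
f=p(R_1)\prod_{i=2}^{n}\frac{p(R_i)}{p(R_{i-1}\cap R_i)},
\label{glue}
\end{equation}
taken to be zero if a numerator vanishes, is a Markov chain matching $p$. Its entropy is
\begin{equation}
n\left[S(R)-\tfrac12S(B_0)-\tfrac12S(B_1)\right]+S(B_0).
\label{row}
\end{equation}
No matching distribution has a larger entropy. Indeed, the conditional entropy of $R_i$ given all earlier copies is at most its conditional entropy given the shared end.

\section{Square lattice}

Now let the cluster be a closed rectangle $C$ with edges $E$ and vertices $V$. Any of these may carry sites. Reflections in the edges cover the plane with copies of $C$. If $E_x$ and $E_y$ are the edges meeting at $V$, put
\begin{align}
k(C)&=S(C)-\tfrac12\sum_E S(E)+\tfrac14\sum_V S(V),\\
I_V&=S(E_x)+S(E_y)-S(V)-S(E_x\cup E_y),
\label{IV}
\end{align}
and $J(C)=\frac14\sum_V I_V$. The quantity $I_V\ge0$ is the relative entropy of $p(E_x\cup E_y)$ with respect to $p(E_x)p(E_y)/p(V)$. This is the factorization assumed in Ref.~\cite{szabo} for the square lattice.

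Apply Eq.~(\ref{glue}) along $x$. The resulting row has entropy at least $n[S(C)-\frac12\sum_{E\parallel y}S(E)]$. Each long side of the row is itself a row of copies of an edge $E\parallel x$, and it matches $p(E)$. By Eq.~(\ref{row}) its entropy is at most
\[
n\Big[S(E)-\tfrac12\sum_{V\subset E}S(V)\Big]+O(1).
\]
Next apply Eq.~(\ref{glue}) along $y$, with the whole row as the cluster. This gives a matching distribution on $n\times n$ cells with
\begin{equation}
S\ge n^2k(C)-O(n).
\label{low2}
\end{equation}

Conversely, take any matching distribution and add the cells in lexicographic order, starting from a corner. When a cell is added, two adjacent edges of it are already known, apart from boundary terms. It therefore contributes at most $S(C)-S(E_x\cup E_y)$. The average over the four starting corners gives
\begin{equation}
S\le n^2[k(C)+J(C)]+O(n).
\label{up2}
\end{equation}
Equation (\ref{low2}) is the entropy form of the Kramers--Wannier bound \cite{kw,schl85}, and Eq.~(\ref{up2}) is a standard conditional entropy bound.

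\section{Crystals with mirror planes}
\label{sec:3d}

Suppose that the planes $x\in\mathbb Z$, $y\in\mathbb Z$ and $z\in\mathbb Z$ are mirror planes of the crystal, with a suitable unit along each axis. They divide space into closed {\it mirror cells}. A cell $C$ has six faces $F$, twelve edges $E$ and eight vertices $V$, and its sites may lie anywhere. No symmetry is required of $p(C)$, so sublattice order is allowed.

Let $s(p)$ be the largest entropy per cell of a matching distribution on $n^3$ cells, in the lower limit of large even $n$. Kikuchi's expression is
\begin{equation}
s_K=S(C)-\tfrac12\sum_F S(F)+\tfrac14\sum_E S(E)-\tfrac18\sum_V S(V).
\end{equation}
Our main result is that matching distributions exist for every $p$, and
\begin{equation}
s_K-J\le s(p)\le s_U ,
\label{main}
\end{equation}
where
\begin{align}
J&=\tfrac18\sum_V I_V,\\
s_U&=S(C)-\tfrac18\sum_V S(F_{xy}\cup F_{xz}\cup F_{yz}).
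\end{align}
Here $I_V$ is given by Eq.~(\ref{IV}), and the three faces are those meeting at $V$. The roles of the axes may be permuted to make $J$ smallest.

To prove the lower bound, regard $C$ as a planar cell whose ``edges'' are its vertical faces and whose ``vertices'' are its vertical edges. Equation (\ref{low2}) gives a matching slab of $n\times n$ cells with entropy at least
\begin{equation}
n^2\Big[S(C)-\tfrac12\sum_{F\parallel z}S(F)+\tfrac14\sum_{E\parallel z}S(E)\Big]-O(n).
\label{slab}
\end{equation}
The bottom and top of this slab match the horizontal faces $F_0$ and $F_1$. They need not be Markov fields, but Eq.~(\ref{up2}) holds for every matching distribution. Their entropies are thus at most $n^2[k(F_i)+J(F_i)]+O(n)$.

We now stack $n$ slabs by Eq.~(\ref{glue}). The entropy per slab is at least (\ref{slab}) minus the mean of these two quantities. The terms $k(F_i)$ supply the horizontal faces, the horizontal edges and the vertices with exactly their coefficients in $s_K$. The remaining term is $\frac12[J(F_0)+J(F_1)]=J$. Hence the total entropy is at least $n^3(s_K-J)-O(n^2)$.

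The upper bound, which is of the known type \cite{schl83,ph}, follows like Eq.~(\ref{up2}). Each new cell is conditioned on three adjacent faces, and one averages over the eight starting corners.

Consider a mirror-symmetric Hamiltonian with finite interactions, each contained in a cell. Let $u(p)$ be the mean energy of a cell, shared terms being divided equally. The free energy $\varphi$ per cell satisfies
\begin{equation}
\min_p[u-Ts_U]\le\varphi\le\min_p[u-T(s_K-J)].
\label{free}
\end{equation}
For the right side, use the constructed distribution in the Gibbs variational principle. For the left side, apply the cell-by-cell estimate to the Gibbs distribution, each cell entering with its own marginal. Both minimizations run over all distributions on one cell, without further constraints.

On the simple cubic lattice with cubic symmetry the lower bound in Eq.~(\ref{main}) reads
\begin{equation}
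s(p)\ge S_8-3S_4+S_3+S_2 ,
\label{sc}
\end{equation}
where the indices denote the cube, square, right angle and bond. Kikuchi's formula is $S_8-3S_4+3S_2-S_1$.

The correction cannot be reduced. Let the four even corners of the cube carry one fair bit, and the four odd corners a second, independent one. Then
\[
S_8=S_4=S_3=S_2=2\ln2,\qquad S_1=\ln2,
\]
so that $s_K=J=\ln2$. Only four configurations of the lattice are possible, hence $s(p)=0$. The lower bound is attained, and $s_K-cJ$ is not a lower bound for any $c<1$.

The same happens for free energies. Take Ising spins with a ferromagnetic coupling $K$ on the face diagonals. The above $p$ gives
\[
u-T(s_K-cJ)=-6K-(1-c)T\ln2 .
\]
Replacing five of the six families of bonds by their ground-state energy leaves independent chains, so $\varphi\ge-6K-T\ln(1+e^{-2K/T})$. For every $c<1$, including the ordinary CVM, the variational property therefore fails at low temperature.

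The bounds (\ref{free}) become exact when the cell is enlarged in only two directions. Take $L\times L\times1$ elementary cells as $C$. Both $s_K-J$ and $s_U$ then differ by $O(L)$ from
\[
\sigma=S(C)-\tfrac12S(F_0)-\tfrac12S(F_1).
\]
Let $\mathcal T$ be the transfer matrix of $C$ from $F_0$ to $F_1$. Jensen's inequality gives
\[
\sigma-\frac uT\le\ln\sum\sqrt{p(F_0)}\,\mathcal T\sqrt{p(F_1)}\le\ln\|\mathcal T\| .
\]
Equality holds when $p$ is proportional to the Boltzmann weight of $C$ times the two leading singular vectors. The quantity $-T\ln\|\mathcal T\|$ is the free energy per layer of an isolated $L\times L$ column, which differs from the bulk value by a surface term $O(L)$. Thus both sides of Eq.~(\ref{free}), taken per elementary cell, converge with error $O(1/L)$ at every temperature.

A variant of the construction improves the Bethe bound on the simple cubic lattice. It uses conditionally independent mirror copies, as in work on Sidorenko's inequality \cite{szegedy,cl}. Let $p_4$ have the symmetry of the square, and form a vertical ladder of $n$ squares by Eq.~(\ref{glue}). Its two legs have the same law, and
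\[
S_{\rm lad}\ge n(S_4-S_2),\qquad S_{\rm leg}\le n(S_2-S_1)+S_1 .
\]
Join two ladders along a leg. Then join two copies of the result along both outer legs. In each step the parts are taken independent given what they share. This produces a square tube whose four sides have the ladder law, with
\[
S_{\rm tube}\ge2(2S_{\rm lad}-S_{\rm leg})-2S_{\rm leg}.
\]
Equation (\ref{low2}), with the legs as vertices, gives at least $2S_{\rm lad}-3S_{\rm leg}$ per tube. Hence the entropy per site
\begin{equation}
s\ge2S_4-5S_2+3S_1
\label{plaq}
\end{equation}
is achieved with $p_4$ on all vertical plaquettes, and so with its marginal $p_2$ on all bonds.

Given a symmetric $p_2$, the same two joinings applied to bonds produce a square with $S_4=4S_2-4S_1+I$. Here $I$ is the mutual information at distance two in the Markov chain of $p_2$. Symmetrizing the square can only increase $S_4$. Equation (\ref{plaq}) then exceeds the Bethe entropy $3S_2-5S_1$ by at least $2I$. A symmetric matrix has the same rank as its square, so $I>0$ unless $p_2$ is a product.

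\section{Self-consistency of the product}
\label{sec:sc}

The state constructed above is in general different from the product of Ref.~\cite{szabo}. We now ask when that product is itself self-consistent. Throughout this section $p>0$.

Let $\Lambda$ be a box of cells, where sides of zero length are allowed. Along each side, list the unit intervals with sign $+$ and the interior division points with sign $-$. A side of zero length is one point with sign $+$. Choosing one item in each direction gives a cell, face, edge or vertex $R$, with the product $\epsilon(R)$ of the signs. The cluster product is
\begin{equation}
f_\Lambda=\prod_R p(R)^{\epsilon(R)} .
\label{prod}
\end{equation}
We call it self-consistent if, whenever $\Lambda'$ arises from $\Lambda$ by shortening one side by a unit, the sum of $f_\Lambda$ over the sites outside $\Lambda'$ is $f_{\Lambda'}$. It is then a matching distribution with entropy $s_K$ per cell.

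If the cell probabilities are mirror images of each other, the product is self-consistent if and only if, at every vertex of $C$,
\begin{align}
p(E_i\cup E_j)&=\frac{p(E_i)p(E_j)}{p(V)}\qquad(i\ne j),
\label{ca}\\
p(F_{xy}\cup F_{xz}\cup F_{yz})&=\frac{p(F_{xy})p(F_{xz})p(F_{yz})p(V)}{p(E_x)p(E_y)p(E_z)} .
\label{cb}
\end{align}
These are the approximations used in Ref.~\cite{szabo} for squares and cubes. The new point is their necessity, whose planar counterpart is due to Champagnat {\it et al.} \cite{cig}. When they hold, $J=0$ and $s_U=s_K$, so the two bounds in Eq.~(\ref{main}) coincide.

For sufficiency, start from any corner of $\Lambda$. Regroup each list as the first point followed by pairs of an interval and its starting point. The product (\ref{prod}) then splits into one factor $p(V)$ and factors of three kinds,
\[
\frac{p(E_i)}{p(V)},\qquad \frac{p(F_{ij})p(V)}{p(E_i)p(E_j)},\qquad
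\frac{p(C)\prod_i p(E_i)}{p(V)\prod_{i<j}p(F_{ij})}.
\]
By Eqs.~(\ref{ca}) and (\ref{cb}), each is a conditional probability of new sites given earlier ones. The factors of the last layer therefore sum to one in reverse order. Since the starting corner is arbitrary, any end of $\Lambda$ can be removed.

For necessity, fix a vertex. Let $X_0$ be its configuration, $X_i$ that of $E_i\setminus V$, and $X_{ij}$ that of $F_{ij}\setminus(E_i\cup E_j)$.

First let $\Lambda$ consist of $F_{ij}$ and its mirror image across $E_j$. Let $\Lambda'$ consist of $E_i$ and its image. Evaluate the self-consistency relation where the two copies of $X_i$ agree. It becomes
\[
\sum_{X_j}p(X_j|X_0)\,h^2=1,\qquad h=\frac{p(X_j|X_0,X_i)}{p(X_j|X_0)}.
\]
The mean of $h$ is also one. Its variance vanishes, which proves Eq.~(\ref{ca}).

Next let $\Lambda$ consist of the four cells around $E_z$, and $\Lambda'$ of their four faces $F_{xy}$. Denote by $g$ the ratio of the left side of Eq.~(\ref{cb}) to the right side. By Eq.~(\ref{ca}) the right side equals
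\[
p(F_{xy})\,p(X_z|X_0)\,q(X_{xz})\,q'(X_{yz}),
\]
where $q=p(X_{xz}|X_0,X_x,X_z)$ and $q'=p(X_{yz}|X_0,X_y,X_z)$. Fix a configuration of $F_{xy}$ and put its mirror images on the other three faces of $\Lambda'$. For each $X_z$ define the matrix
\[
G(X_{xz},X_{yz})=\sqrt{q}\,g\,\sqrt{q'} .
\]
There are two copies each of $X_{xz}$ and $X_{yz}$ in $\Lambda$, and each pair of copies lies in one of the four cells. Summing over them, the self-consistency relation becomes
\begin{equation}
\sum_{X_z}p(X_z|X_0)\,{\rm Tr}\,(GG^t)^2=1 .
\label{box}
\end{equation}

The number $\bar g=\sum qgq'$ is the matrix element of $G$ between the unit vectors $\sqrt q$ and $\sqrt{q'}$. Consequently ${\rm Tr}\,(GG^t)^2\ge\bar g^4$, with equality only if $g\equiv\bar g$. Moreover $\sum_{X_z}p(X_z|X_0)\bar g=1$, because the left side of Eq.~(\ref{cb}) has the marginal $p(F_{xy})$. By strict convexity of the fourth power, Eq.~(\ref{box}) forces $g\equiv1$. This proves Eq.~(\ref{cb}).

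Without mirror symmetry no comparable criterion exists. For positive rational cube probabilities on the simple cubic lattice, repeated by translations and consistent on the faces, self-consistency is undecidable.

To see this, we use the following result of Kari \cite{kari}. Take a finite set of square tiles with colored edges, one color being called blank. No algorithm decides whether finitely many tiles, not all entirely blank, can be placed on an otherwise blank plane so that adjacent edges agree.

Discard the entirely blank tile, and let $m\ge1$ tiles remain. At each site put an Ising spin $v$. For each of its bonds in the $+x$ and $+y$ directions add one Ising spin per nonblank color, and let $Q$ be the resulting number of site states. For a tile $t$, let $\chi_t$ be the product of the spins that represent its nonblank edges on the top face of a cube. Let $\theta$ be the product of the four spins $v$ on the bottom face. Define
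\begin{equation}
p_8=Q^{-8}\Big[1+\frac{\theta}{2m}\sum_t\chi_t\Big]>0 .
\label{tiles}
\end{equation}
Every $\theta\chi_t$ involves all bottom corners and at least one top corner. All face marginals are therefore uniform, and $f_\Lambda$ is the uniform distribution times the product of the brackets over the cubes.

Expand the brackets of an outer layer of cubes, and sum over the outer plane of sites. A nonconstant term is a nonempty set of cubes with one tile chosen for each. If the plane is the bottom or a side of $\Lambda$, an extreme cube of this set has a spin $v$ in the plane that occurs only once, and the term vanishes. If the plane is the top, the term survives exactly when every color spin occurs twice or not at all. This means that the tiles fit each other and the blank surroundings. Surviving terms cannot cancel, since they are all positive when every $v=1$. Hence the product is self-consistent if and only if no finite tiling exists.

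\section{Tetrahedral sites in BCC lattice}
\label{sec:bcc}

With unit lattice constant, the tetrahedral sites are $(\frac12,\pm\frac14,0)$ and their images under permutations of the coordinates and integer translations. They form three squares per host atom. Each site belongs to two squares, and each nearest-neighbor bond to one.

One bound follows at once from Sec.~\ref{sec:3d}. The cubic cell is a mirror cell with 24 sites, four on each face and none on the edges. Thus $J=0$, and for cubic symmetry $S_{24}-3S_4$ is a variational entropy per cubic cell.

The formula of Ref.~\cite{szabo} needs only four-site clusters. Per host atom it is
\begin{equation}
s=\sum_{\beta}S_4^\beta-\sum_{\alpha}S_1^\alpha ,
\label{bcc}
\end{equation}
with three orientations $\beta$ and six sublattices $\alpha$.

Let the Boltzmann weight be a product of factors $w(a,b,c,d)>0$, one for each square, with the variables in cyclic order. We assume that $w$ has the symmetry of the square and is reflection positive \cite{fils}. This means that the matrix
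\[
W[(a,b),(d,c)]=w(a,b,c,d)
\]
is positive semidefinite. The assumption holds whenever the bond weights form a positive semidefinite matrix, whatever the site potential. Ferromagnetic Potts and clock models in any uniform field are examples.

Write $w[\psi_1,\psi_2,\psi_3,\psi_4]$ for the contraction of $w$ with four vectors. Let $\lambda$ be the maximum of $w[\psi,\psi,\psi,\psi]$ over unit vectors, attained at $\psi\ge0$, and put
\[
M(a,b)=\sum_{c,d}w(a,b,c,d)\psi(c)\psi(d).
\]
Stationarity gives $M\psi=\lambda\psi$, so $\psi>0$ and $\lambda$ is the largest eigenvalue. Since $M(a,b)=\sum_{c,d}\psi(d)W[(a,d),(b,c)]\psi(c)$, the matrix $M$ is positive semidefinite. Let $\mu$ be its second eigenvalue, $e$ a corresponding unit eigenvector, and $r=\mu/\lambda$.

We show that the free energy $\varphi$ per host atom and the value $\varphi_{\rm CVM}$ obtained from Eq.~(\ref{bcc}) satisfy
\begin{equation}
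\varphi\le\varphi_{\rm CVM}-\frac T2\ln(1+r^6),\qquad \varphi_{\rm CVM}=-3T\ln\lambda .
\label{bccmain}
\end{equation}
Furthermore, the CVM is exact if and only if $r=0$. For attractive binary variables the weaker inequality $\varphi\le\varphi_{\rm CVM}$ follows from Ruozzi's theorem \cite{ruozzi}.

To evaluate the CVM, assign half of each site entropy to each of its squares. By Jensen's inequality a square contributes to $-\varphi_{\rm CVM}/T$ at most
\[
S_4+\langle\ln w\rangle-\tfrac12\sum_{i=1}^4S(i)\le\ln w[\psi_1,\psi_2,\psi_3,\psi_4],
\]
where $\psi_i$ is the square root of the marginal at corner $i$. The Cauchy--Schwarz inequality for $W$, used across both bisectors of the square, bounds the contraction by $\lambda$. Equality holds for $p_4=w\,\psi\psi\psi\psi/\lambda$, whose site marginals are $\psi^2$. This proves the second formula in Eq.~(\ref{bccmain}), with all six-sublattice orderings allowed. The bond marginal of this solution is $\psi(a)M(a,b)\psi(b)/\lambda$. Thus $r=0$ means that adjacent sites are independent, which is the approximation made in Ref.~\cite{szabo}.

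For the bound, use the coordinates $u=x-y$ and $v=x+y$. The planes $u\in\mathbb Z$ and $v\in\mathbb Z$ are mirror planes containing no sites. They divide the crystal into vertical tubes. Each horizontal square is centered on a tube edge and has one site in each of four tubes. The vertical squares lie inside the tubes. They form a chain along the axis, with two squares per unit height joined at opposite corners.

Take periods $2n$, $2n$ and $m$ in $u$, $v$ and $z$, with $m$ even. There are $4n^2m$ host atoms and equally many horizontal squares. The partition function is
\[
Z={\rm Tr}\,(\mathcal W_0A\mathcal W_1A^t)^n ,
\]
where $A$ describes the slab $0<u<1$, and $\mathcal W_i$ is the tensor product of the matrices $W$ cut by $u=i$. For positive semidefinite $X$ and $Y$, the eigenvalues of $XY$ are monotone in each factor. Hence $Z$ does not increase when the $\mathcal W_i$ are replaced by smaller positive semidefinite matrices.

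Any positive semidefinite $X$ satisfies
\begin{equation}
X\succeq\frac{(X\zeta)(X\zeta)^t}{\zeta^tX\zeta}
\label{minor}
\end{equation}
if the denominator is positive. Take $X=W$ and $\zeta=\psi\otimes\psi$. Each horizontal square is replaced by $M(a,b)M(d,c)/\lambda$, and the slabs decouple:
\begin{equation}
Z\ge\lambda^{-4n^2m}Z_{\rm slab}^{2n}.
\label{z1}
\end{equation}

Inside a slab, each plane $v\in\mathbb Z$ cuts only bonds with weight $M$, two per unit height. The same monotonicity applies to these planes. On odd planes we use $M\succeq\lambda\psi\psi^t$. On even planes we group the bonds in consecutive pairs, and use Eq.~(\ref{minor}) with $X=M\otimes M$ and $\zeta=\psi\otimes\psi+r^2e\otimes e$. Here
\[
X\zeta=\lambda^2(\psi\otimes\psi+r^4e\otimes e),\qquad \zeta^tX\zeta=\lambda^2(1+r^6).
\]
The tubes now decouple as well.

Each vertical square has one off-axis site next to an odd plane and one next to an even plane. The transfer matrix of a tube per unit height is therefore $\lambda^2(N_\psi^2+r^4N_e^2)$, where
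\[
N_\gamma(a,c)=\sum_{b,d}w(a,b,c,d)\gamma(b)\psi(d)
\]
is symmetric. Since $N_\psi\psi=\lambda\psi$ and $N_e\psi=\mu e$, the expectation of this transfer matrix in $\psi$ is $\lambda^4(1+r^6)$. As $m$ is even, the trace of its $m$th power is at least $[\lambda^4(1+r^6)]^m$. Collecting the factors of $n$ odd planes, $n$ even planes and $2n$ tubes, we find
\[
Z_{\rm slab}\ge\left[\frac{\lambda^2\cdot\lambda^8(1+r^6)^2}{\lambda^2(1+r^6)}\right]^{nm}.
\]
With Eq.~(\ref{z1}) this gives $Z\ge\lambda^{12n^2m}(1+r^6)^{2n^2m}$, which proves Eq.~(\ref{bccmain}).

Finally let $r=0$, so that $M=\lambda\psi\psi^t$. Take a finite set of squares, and attach the weight $\psi$ to each site that belongs to only one of them. Order the squares by a generic linear function of their centers. The last square has two adjacent unshared sites. Summing over them gives $\lambda\psi(a)\psi(b)$, which removes the square and restores the boundary weights. Repeating this step gives a factor $\lambda$ per square, so $\varphi=\varphi_{\rm CVM}$.

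\section{Interstitial sites in FCC lattice}
\label{sec:fcc}

The tetrahedral sites of the FCC crystal form a simple cubic lattice with two sublattices, $T1$ and $T2$. Every second cube has an octahedral site at its center. The nine-point formula of Ref.~\cite{szabo} is, per host atom,
\begin{equation}
s=S_9+S_8-6S_4+6S_2-S_1^{T1}-S_1^{T2},
\label{fcc}
\end{equation}
where $S_9$ and $S_8$ refer to the filled and empty cubes.

Let $p_9$ be any distribution with tetrahedral symmetry. Let the empty cube be the mirror image of a filled neighbor, with the center summed out. Apply the construction of Sec.~\ref{sec:3d} to the corner marginal of $p_9$. All filled cubes receive the same probabilities, because two perpendicular reflections make a twofold rotation, which preserves $p_9$.

Then draw the octahedral variables independently, each from $p_9$ conditioned on its eight corners. This adds $S_9-S_8$ per host atom. The resulting state reproduces both clusters, and its entropy is at least (\ref{fcc}) minus $2J$. In terms of the right angles with apex on $T1$ and $T2$,
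\begin{equation}
s\ge S_9+S_8-6S_4+2S_2+S_3^{T1}+S_3^{T2}.
\label{fccmain}
\end{equation}
This is a variational entropy for every interaction of tetrahedral symmetry within the nine-point cluster. The correction is again optimal. For the two-bit example of Sec.~\ref{sec:3d}, with empty octahedral sites, Eq.~(\ref{fcc}) gives $2\ln2$. The true entropy and the right side of Eq.~(\ref{fccmain}) are both zero.

The relation between filled and empty cubes cannot simply be dropped. Let the tetrahedral variables be residues modulo 3. Take them uniform, subject to the four $T1$ corners and the four $T2$ corners each summing to $0$ in a filled cube and to $1$ in an empty cube. Both distributions have cubic symmetry and uniform faces, so they are admissible in the CVM.

Let $t_1,\ldots,t_4$ lead from the center of a filled cube to its $T1$ corners, and let $\rho$ be a $T1$ site. The filled cubes around $\rho$ have centers $\rho-t_j$, and the empty ones $\rho+t_i$. The sum of the variables at $\rho+t_i-t_j$, over all $i$ and $j$, can be grouped by either family. This gives $0\equiv4 \pmod 3$, a contradiction. No state has these cluster probabilities.

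\section{Conclusions}
\label{sec:conc}

For crystals with three perpendicular families of mirror planes, the approximations of the product construction can be replaced by an exact construction. It works for all cell probabilities and gives a variational principle with the same parameters as Kikuchi's cube method. The price is the term $J$, whose coefficient is optimal. Together with conditional entropies, it brackets the free energy by bounds that converge as the cell grows.

Under mirror symmetry the product itself is self-consistent precisely when the usual factorizations hold. For general cube probabilities no algorithm can decide this property.

On the BCC interstitial sites the square formula is variational without correction for reflection-positive weights, and it is exact only when adjacent sites are independent. We have not proved this for other interactions. On the FCC interstitial sites the nine-point formula needs both a correction and a restriction on the empty cubes. The numerical accuracy of these bounds has not been examined here.

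\end{document}
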